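\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=.9in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newtheorem{prob}[thrm]{Problem}

\newcommand{\vol}{\, Vol_{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\def\gr{\nabla f}

\begin{document}

\begin{abstract}
We show that a complete strictly pseudoconvex pseudohermitian manifold of dimension at least five is the standard sphere if it carries a non-zero solution of the Obata equation of the sub-Laplacian or of the Kohn Laplacian. Nothing is assumed about the torsion or the curvature. In dimension three, a solution of the first equation is either a linear function on the standard sphere or is invariant under the Reeb flow, and we find all compact examples of the latter kind. The second equation is shown not to be rigid in dimension three.
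\end{abstract}

\title[The Obata equations on a complete CR manifold]{The Obata equations on a complete CR manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Obata \cite{O} proved that a complete Riemannian manifold $(M,h)$ with a non-zero solution of $D^2f=-fh$ is the unit sphere. This theorem needs neither compactness nor a curvature bound. The rigidity in Lichnerowicz' eigenvalue estimate is one of its consequences.

On a strictly pseudoconvex pseudohermitian manifold $(M,\theta)$ of dimension $2n+1$ the equation of Obata has two counterparts, both written with the Tanaka-Webster connection. The first is
\begin{equation}\label{e:real}
\nabla^2f(X,Y)=-fg(X,Y)-df(\xi)\,\omega(X,Y),\qquad X,Y\in H=Ker\,\theta,
\end{equation}
for a real function $f$. Up to scale, it describes the extremals of the estimate for the sub-Laplacian due to Greenleaf \cite{Gr}, Li and Luk \cite{LL}, and Chiu \cite{Chi}. The second is
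\begin{equation}\label{e:complex}
\nabla^2u(X,\bar Z)=-2u\,g(X,\bar Z),\qquad X\in H,\quad Z\in T^{1,0}M,
\end{equation}
for a complex function $u$. In a unitary frame it reads $u_{\bar\alpha,\bar\beta}=0$, $u_{\bar\alpha,\beta}=-2u\delta_{\alpha\beta}$. It plays the same role for the estimate of Chanillo, Chiu and Yang \cite{CCY} for the Kohn Laplacian. On the unit sphere in $\mathbb{C}^{n+1}$ the real linear functions solve \eqref{e:real}, and the functions $\bar z_j$ solve \eqref{e:complex}.

The compact case is well understood when $n\geq2$. After the work of Chang and Chiu \cite{CC1,CC2} on Sasakian manifolds, Li and Wang \cite[Theorem~5]{LW} showed that \eqref{e:real} characterizes the sphere among compact manifolds. Li, Son and Wang \cite[Theorem~2]{LSW} did the same for \eqref{e:complex}. In dimension three, the rigidity of the two eigenvalue estimates was established in \cite{IV3,LW} and \cite{CY}, respectively. These three dimensional results use, besides the Hessian equation, a curvature bound and the non-negativity of the CR-Paneitz operator.

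In the presence of torsion the above proofs integrate over the whole of $M$. For complete manifolds, Ivanov and Vassilev \cite[Theorem~1.3]{IVO} obtained the sphere from \eqref{e:real} when $n\geq 2$ and the torsion is divergence-free. Their survey \cite{IV15}, in the discussion following Theorem~7.2, records this as the best available result for non-compact $M$. It contrasts the situation with the Riemannian and the quaternionic contact \cite{IPV} cases, where no such hypothesis is needed. In dimension three, Li and Wang leave open whether their theorem holds, while Li, Son and Wang expect a version of theirs to be true. Thus the following problem has remained.

\begin{prob}[\cite{IV15,LW,LSW}]\label{prob}
Let $(M,\theta)$ be complete with respect to the Riemannian metric $h=g+\theta^2$. Does a non-zero solution of \eqref{e:real}, or of \eqref{e:complex}, force $(M,\theta)$ to be the standard sphere?
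\end{prob}

We answer this question for both equations in every dimension. For $n\geq2$ the answer is positive.

\begin{thrm}\label{main1}
Let $(M,\theta)$ be a complete strictly pseudoconvex pseudohermitian manifold of dimension $2n+1\geq5$. If there is a smooth solution $f\not\equiv0$ of \eqref{e:real}, or a smooth solution $u\not\equiv0$ of \eqref{e:complex}, then $(M,\theta)$ is the unit sphere in $\mathbb{C}^{n+1}$ with its standard Sasakian structure.
\end{thrm}

As a consequence, the Lichnerowicz-Obata theorem of \cite{LSW} for the Kohn Laplacian $\Box_bu=-u_{\bar\alpha,\alpha}$ extends to complete manifolds. Its curvature hypothesis does not imply compactness, see Remark~\ref{r:hopf}.

\begin{cor}\label{c:kohn}
Let $(M,\theta)$ be complete of dimension $2n+1\geq5$. Suppose $Ric(Z,\bar Z)\geq k_0\,g(Z,\bar Z)$ on $T^{1,0}M$ for a constant $k_0>0$. Then the $L^2$ spectrum of $\Box_b$ on functions lies in $\{0\}\cup[\frac{n}{n+1}k_0,\infty)$. If $\frac{n}{n+1}k_0$ is an eigenvalue, then $(M,\theta)$ is homothetic to the standard sphere.
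\end{cor}

For $n=1$ the answer is negative, and for \eqref{e:real} we determine how it fails. Call a smooth curve $\gamma=(\gamma_1,\gamma_2):[-1,1]\to\R^2$ \emph{admissible} if $\det(\gamma,\gamma')$ is a non-zero constant and there are primitive vectors $k_\pm\in\mathbb{Z}^2$ with
\begin{equation}\label{e:adm}
\langle\gamma(\pm1),k_\pm\rangle=0,\qquad |\langle\gamma'(\pm1),k_\pm\rangle|=2.
\end{equation}
Let $M_\gamma$ be obtained from $[-1,1]\times\R^2/2\pi\mathbb{Z}^2$ by collapsing the circles of direction $k_\pm$ over the end points $s=\pm1$. We equip it with
\begin{equation}\label{e:model}
\theta=\gamma_1(s)dx_1+\gamma_2(s)dx_2,\qquad g=\frac{ds^2}{1-s^2}+\frac{1-s^2}{4}\big(\gamma_1'dx_1+\gamma_2'dx_2\big)^2,\qquad f=s.
\end{equation}

\begin{thrm}\label{main2}
Let $(M,\theta)$ be a complete strictly pseudoconvex pseudohermitian manifold of dimension three, and let $f\not\equiv0$ be a smooth solution of \eqref{e:real}.
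\begin{enumerate}[a)]
\item If $\xi f\not\equiv0$, then $(M,\theta)$ is the standard unit sphere in $\mathbb{C}^2$ and $f$ is linear.
\item If $\xi f\equiv0$ and $M$ is compact, then, up to a constant factor in $f$, the triple $(M,\theta,f)$ is $M_\gamma$ for an admissible curve $\gamma$. Conversely, every $M_\gamma$ is a smooth solution, and it is Sasakian exactly when $\gamma$ is a line segment. Each of $S^3$, $S^2\times S^1$ and the lens spaces carries a family of these solutions depending on an arbitrary function.
\item If $\xi f\equiv0$ and $M$ is not compact, then $M$ is diffeomorphic to $S^2\times\R$. This case occurs.
\end{enumerate}
\end{thrm}

In cases b) and c) the scalar curvature $S$ equals $2$ at the extrema of $f$, while $S=8$ on the unit sphere. Hence \eqref{e:real} together with $S>2$ already gives the sphere. In case c) we obtain the normal form of Lemma~\ref{l:normal}, but we do not parametrize the solutions. For the equation \eqref{e:complex} even the standard three dimensional sphere can be deformed, and we make no attempt at a classification.

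\begin{prop}\label{p:flex}
The standard structure on $S^3$ lies in a family of pseudohermitian structures, depending on an arbitrary function, each of which carries a non-zero solution of \eqref{e:complex}. No other member of the family is homothetic to the standard sphere.
\end{prop}

Our starting point is the proof of \cite[Theorem~5.4]{IV3}. There Ivanov and Vassilev deduce from the mixed part of the Hessian of $f$ that the torsion $A$ satisfies
\begin{equation}\label{e:key}
g(\gr,\nabla|A|^2)=0.
\end{equation}
They then integrate by parts against high powers of $f$, a device due to Li and Wang \cite{LW}, who obtained \eqref{e:key} on compact manifolds with $n\geq2$. We read \eqref{e:key} as a transport equation. On a complete manifold every integral curve of $\gr$ ends at a zero of $\gr$, and for $n\geq2$ the torsion vanishes there. For \eqref{e:complex} the transport equation is replaced by a Cauchy-Riemann equation, and the conclusion follows from Rad\'o's theorem.

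Dimension three is harder, since the formula for the mixed Hessian is obtained in \cite{IV3} from the Paneitz and curvature hypotheses, and it is false in general. We show that the error in this formula solves a linear first order system, Lemma~\ref{l:system}. Unless $\xi f\equiv0$, the error vanishes to infinite order at the zeros of $\gr$. An integration by parts against a negative power of $|\gr|$, alternated with \eqref{e:key}, then spreads its vanishing over $M$.

\begin{rmrk}
The segment $\gamma(s)=(2-2s,2+2s)$ gives $S^3$ with four times its standard contact form and $f=|z_2|^2-|z_1|^2$. Reeb invariant eigenfunctions on $S^3$ were considered by Barletta \cite{Bar}. This solution descends to the quotients of $S^3$ by the finite subgroups of the Hopf circle. These quotients should therefore be added to the three dimensional Sasakian statement in \cite[Theorem~1.3]{IVO}. The eigenvalue theorems of \cite{IVO,IV3} are not affected.
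\end{rmrk}

\begin{conv}\hfill
\begin{enumerate}[a)]
\item Manifolds are smooth, connected and without boundary. Lengths, distances and completeness refer to $h=g+\theta^2$.
\item The letters $X,Y$ stand for horizontal vectors, and $\{e_1,\dots,e_{2n}\}$ is a local orthonormal frame of $H$. Repeated indices are summed.
\item Tensors are extended complex multilinearly, and $g(\xi,\cdot)=\omega(\xi,\cdot)=0$.
\end{enumerate}
\end{conv}

\section{The Tanaka-Webster connection and the Sasakian case}

We fix the notation, which is that of \cite{IVO,IV3}, and collect the facts from \cite{T,W} that will be needed.

\subsection{The connection and its Ricci identities}
The contact form $\theta$, the integrable complex structure $J$ on $H$ and the Levi metric $g$ are related by $d\theta=2\omega$, $\omega(X,Y)=g(JX,Y)$. The Reeb field is $\xi$. The Tanaka-Webster connection $\nabla$ preserves $\theta,\xi,J,g$, and its torsion is
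\[
T(X,Y)=2\omega(X,Y)\xi,\qquad T(\xi,X)=AX.
\]
The pseudohermitian torsion $A$ is a symmetric endomorphism of $H$ with $AJ=-JA$, and we write $A(X,Y)=g(AX,Y)$. The structure is Sasakian when $A=0$. We put $R=[\nabla,\nabla]-\nabla_{[\,,\,]}$, $Ric(X,Y)=g(R(e_a,X)Y,e_a)$ and $S=Ric(e_a,e_a)$.

The symbol $\gr$ denotes the horizontal gradient, so that $\nabla^2f(X,Y)=g(\nabla_X\gr,Y)$. For a horizontal field $V$, the function $\dv V=g(\nabla_{e_a}V,e_a)$ is the divergence with respect to $Vol_\theta=\theta\wedge\omega^n$.

For a one-form $\sigma$ and arbitrary vectors $B,B'$ we have
\begin{equation}\label{e:d}
d\sigma(B,B')=(\nabla_B\sigma)B'-(\nabla_{B'}\sigma)B+\sigma(T(B,B')).
\end{equation}
The Ricci identities for a function $f$ and a horizontal field $V$ are
\begin{align}
\nabla^2f(X,Y)-\nabla^2f(Y,X)&=-2\omega(X,Y)\,\xi f,\label{e:ric1}\\
\nabla^2_{X,Y}V-\nabla^2_{Y,X}V&=R(X,Y)V-2\omega(X,Y)\nabla_\xi V.\label{e:ric2}
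\end{align}
By the first Bianchi identity, the cyclic sums of $R(X,Y)V$ and of $2\omega(X,Y)AV$ are equal. Taking the $(1,0)$ part we find, for $Z,Z_1,Z_2\in T^{1,0}M$,
\begin{equation}\label{e:bianchi}
R(\bar Z_1,\bar Z_2)Z=2\omega(\bar Z_2,Z)A\bar Z_1-2\omega(\bar Z_1,Z)A\bar Z_2.
\end{equation}

\subsection{Reduction to Obata's theorem}
The next lemma is the last step of the arguments in \cite{IVO,LW}. We include its short proof.

\begin{lemma}\label{l:sphere}
Let $(M,\theta)$ be complete with $A=0$, $n\geq1$. If $f\not\equiv0$ satisfies \eqref{e:real} and $\nabla(\xi f)=-J\gr$, then $(M,\theta)$ is the standard unit sphere and $f$ is linear.
\end{lemma}

\begin{proof}
Put $p=\xi f$. Differentiating $\nabla p=-J\gr$ gives $\nabla^2p=f\omega-pg$ on $H$, so $\xi p=-f$ by \eqref{e:ric1}. Since $A=0$, the Levi-Civita connection of $h$ satisfies $D_XY=\nabla_XY-\omega(X,Y)\xi$, $D_X\xi=JX$ and $D_\xi\xi=0$. Therefore
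\[
D^2f(X,Y)=-fg(X,Y),\qquad D^2f(X,\xi)=Xp-df(JX)=0,\qquad D^2f(\xi,\xi)=-f.
\]
By \cite{O}, $(M,h)$ is the unit sphere in $\R^{2n+2}$ and $f$ is linear. The unit Killing field $\xi$ has the form $\xi(x)=Ix$ with $I$ skew-symmetric and orthogonal. Hence $\theta=h(\xi,\cdot)$ and $J=D\xi|_H$ form the standard structure determined by the complex structure $I$.
\end{proof}

\section{The Hessian equations and the reduction to the plane}

Both equations say that a certain horizontal field $V$ satisfies
\begin{equation}\label{e:V}
\nabla_XV=-\varphi X-pJX
\end{equation}
for real functions $\varphi$ and $p$. In the \emph{real case} \eqref{e:real} we take $V=\gr$, $\varphi=f$, $p=\xi f$. In the \emph{complex case} \eqref{e:complex} we take
\begin{equation}\label{e:Vc}
u=\varphi+ip,\qquad 2V=\nabla\varphi+J\nabla p.
\end{equation}
Indeed, $W=V-iJV$ is then the $(1,0)$ part of $\nabla u$, and \eqref{e:V} is equivalent to
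\begin{equation}\label{e:W}
\nabla_XW=-(\varphi+ip)(X-iJX).
\end{equation}
In this section the solution is not identically zero, and in the complex case we assume $n\geq2$. We define
\[
Q=|V|^2,\qquad C=\{V=0\},\qquad \alpha=g(V,\cdot)+p\,\theta,\qquad \beta=-g(JV,\cdot)-\varphi\,\theta.
\]
In the real case $\alpha=df$. Equation \eqref{e:V} gives
\begin{equation}\label{e:basic}
\nabla Q=-2\varphi V+2pJV,\qquad \dv V=-2n\varphi,\qquad \dv JV=2np.
\end{equation}
The first of these formulas can be written as
\begin{equation}\label{e:dQ}
dQ+2\varphi\,\alpha+2p\,\beta=(\xi Q)\,\theta.
\end{equation}
By \eqref{e:d} and \eqref{e:V}, the forms $d\alpha$ and $d\beta$ vanish on $H\times H$, while
\begin{equation}\label{e:dab}
d\alpha(\xi,X)=g(\nabla_\xi V+AV-\nabla p,X),\qquad d\beta(\xi,X)=-g\big(J(\nabla_\xi V-AV+J\nabla\varphi),X\big).
\end{equation}

\subsection{The form of the torsion}
The second claim of the following lemma is known, see \cite[Lemma~4.1]{IVO} and \cite{LW,LSW}.

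\begin{lemma}\label{l:closed}
If $n\geq2$, then everywhere on $M$ we have
\begin{equation}\label{e:closed}
d\alpha=d\beta=0,\qquad \xi Q=0.
\end{equation}
Furthermore, on $M\setminus C$ the torsion $A$ vanishes on the orthogonal complement of $V$ and $JV$ in $H$.
\end{lemma}

\begin{proof}
Since $d\alpha$ vanishes on $H\times H$, we can write $d\alpha=\theta\wedge\sigma$. Then $\omega\wedge\sigma=0$ on $H$, and so $\sigma|_H=0$ because $n\geq2$. The same applies to $\beta$. Next, take a unit vector $X$ orthogonal to $V$ and $JV$. The exterior derivative of \eqref{e:dQ}, evaluated on $(X,JX)$, gives $\xi Q=0$.

By \eqref{e:W}, the field $W$ is parallel along the involutive bundle $T^{0,1}M$. Thus $R(\bar Z,\bar W)W=0$ for all $Z\in T^{1,0}M$. If $g(\bar Z,W)=0$, then \eqref{e:bianchi} reduces to $\omega(\bar W,W)A\bar Z=0$. This proves the second claim.
\end{proof}

\begin{lemma}\label{l:plane}
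Let $n\geq1$ and suppose that \eqref{e:closed} holds on an open set $U$. Then on $U$
\begin{equation}\label{e:AV}
2AV=\nabla p+J\nabla\varphi.
\end{equation}
Near a point of $U\setminus C$, a primitive $w=x+iy$ of $\alpha+i\beta$ is a submersion, $Q=q(x,y)$ is a function of $w$, and
\begin{equation}\label{e:normA}
|A|^2=2|q_{ww}|^2.
\end{equation}
In the real case $V|A|^2=0$ on $U$. In the complex case $q_{xx}+q_{yy}=-4$, so $q_{ww}$ is holomorphic in $w$.
\end{lemma}

\begin{proof}
Formula \eqref{e:AV} follows by eliminating $\nabla_\xi V$ from \eqref{e:dab}. We have $\nabla x=V$ and $\nabla y=-JV$, so $w$ is a submersion off $C$. By \eqref{e:dQ}, $dQ=-2\varphi\,dx-2p\,dy$. Hence locally $Q=q(x,y)$, $\varphi=-\frac12q_x$ and $p=-\frac12q_y$. Taking horizontal gradients we obtain
\[
2AV=-q_{xy}V-\tfrac12(q_{xx}-q_{yy})JV,\qquad \nabla\varphi+J\nabla p=-\tfrac12(q_{xx}+q_{yy})V.
\]
The identity $Q|A|^2=2|AV|^2$ is automatic for $n=1$ and follows from Lemma~\ref{l:closed} for $n\geq2$. Since $q_{ww}=\frac14(q_{xx}-q_{yy})-\frac i2q_{xy}$, we get \eqref{e:normA}.

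In the complex case the last claim follows from \eqref{e:Vc}. In the real case we may take $x=f$. Then $q_x=-2x$, so $q_{ww}$ depends only on $y$, and $Vy=\beta(V)=0$.
\end{proof}

When $n=1$ we write $Ric=Kg$, so that $S=2K$ and $R(e_1,Je_1)=-KJ$. In the real case $d\alpha=0$, and \eqref{e:dab} gives
\begin{equation}\label{e:xiV}
\nabla_\xi V=\nabla p-AV.
\end{equation}
For $X=e_1$, $Y=Je_1$ the left side of \eqref{e:ric2} equals $\nabla p-JV$. Therefore, cf. \cite{IVO},
\begin{equation}\label{e:dp3}
3\nabla p=(1-K)JV+2AV\qquad\text{if }n=1.
\end{equation}

\subsection{The zeros and the flow of $V$}

\begin{lemma}\label{l:zeros}
The functions $\varphi$ and $p$ have no common zero on $C$. The set $C$ is empty or a closed one dimensional submanifold transverse to $H$. In particular, $M\setminus C$ is connected and dense. If $n\geq2$, then $A=0$ on $C$.
\end{lemma}

\begin{proof}
Both $\nabla\varphi$ and $\nabla p$ are images of $V$ under smooth endomorphisms of $H$. In the real case this follows from \eqref{e:AV} if $n\geq2$, and from \eqref{e:dp3} if $n=1$. In the complex case \eqref{e:Vc} and \eqref{e:AV} give $\nabla\varphi=V-JAV$ and $\nabla p=-JV+AV$.

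Thus, by \eqref{e:V}, the triple $(\varphi,p,V)$ solves a homogeneous linear ordinary differential equation along every horizontal curve. By Chow's theorem any two points are joined by a piecewise smooth horizontal curve. So the triple vanishes nowhere. Consequently $X\mapsto\nabla_XV$ is an automorphism of $H$ at the points of $C$, and the implicit function theorem describes $C$.

Let $n\geq2$, $x_0\in C$, and let $e\in H_{x_0}$ be a unit vector. Choose $X$ with $\nabla_XV=e$. Along a curve leaving $x_0$ with velocity $X$, the field $V/|V|$ tends to $e$ at $x_0$. By Lemma~\ref{l:closed} and continuity, $A_{x_0}$ vanishes on the orthogonal complement of $e$ and $Je$. As $e$ varies, these complements cover $H_{x_0}$.
\end{proof}

\begin{lemma}\label{l:flow}
In the real case, let $M$ be complete, $n\geq1$, and put $F=Q+f^2$. Then
\begin{equation}\label{e:F}
\nabla F=2pJV.
\end{equation}
The field $V$ is complete. Its forward orbit from a point $x$ has length at most $\pi$ and converges to a point $\Pi(x)\in C$ with $f(\Pi(x))^2=F(x)$. The map $\Pi$ is continuous on $\{f>0\}$.
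\end{lemma}

\begin{proof}
Formula \eqref{e:F} is a restatement of the first identity in \eqref{e:basic}. It shows that $F$ is constant on each orbit. So $|V|$ is bounded on each orbit, and $V$ is complete. On a non-constant orbit $\dot f=Q=F-f^2>0$, and the length element is $df/\sqrt{F-f^2}$. The length is therefore at most $\pi$. The orbit has a limit, which must be a zero of $V$.

If $f(x)>0$, then $f\geq f(x)$ on the forward orbit, and $\dot Q=-2fQ$. The part of the orbit after time $t$ thus has length at most $|V(x)|e^{-tf(x)}/f(x)$. Hence the flow converges to $\Pi$ locally uniformly on $\{f>0\}$.
\end{proof}

\section{Vanishing of the torsion in dimension at least five}

Throughout this section $M$ is complete and $n\geq2$. In the complex case we must first show that $V$ has a zero.

\begin{lemma}\label{l:exist}
In the complex case $C\neq\emptyset$.
\end{lemma}

\begin{proof}
Fix $x_0\in M\setminus C$. For $\zeta=\zeta_1+i\zeta_2\in\mathbb{C}$ consider the field $E_\zeta=(\zeta_1V-\zeta_2JV)/Q$ on $M\setminus C$. It satisfies $(\alpha+i\beta)(E_\zeta)=\zeta$. Let $\Phi(\zeta)$ be the point reached at time one by its integral curve from $x_0$. The smooth map $\Phi$ is defined on an open star-shaped set. Let $\{|\zeta|<\rho\}$, $0<\rho\leq\infty$, be the largest centered disc in this set.

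The form $\Phi^*(\alpha+i\beta)$ is closed and agrees with $d\zeta$ on radial vectors, so it equals $d\zeta$. Thus $\Phi$ is locally a section of $w$. By Lemma~\ref{l:plane}, the function $Q\circ\Phi+|\zeta|^2$ is harmonic. Since $Q>0$, the minimum principle on the discs of radius $\rho'<\rho$ gives
\[
Q(\Phi(\zeta))\geq\rho^2-|\zeta|^2.
\]
In particular $\rho$ is finite. Choose $\zeta_0$ with $|\zeta_0|=\rho$ outside the domain of $\Phi$. The curve $t\mapsto\Phi(t\zeta_0/\rho)$, $0\leq t<\rho$, has speed $Q^{-1/2}\leq(\rho^2-t^2)^{-1/2}$. Its length is at most $\pi/2$, so it converges in $M$. If the limit were not in $C$, the integral curve would extend and $\Phi(\zeta_0)$ would be defined.
\end{proof}

\begin{thrm}\label{t:A high}
Let $M$ be complete of dimension at least five. If \eqref{e:real} or \eqref{e:complex} has a non-zero solution, then $A=0$.
\end{thrm}

\begin{proof}
In the real case $|A|$ is constant on the orbits of $V$ by Lemmas~\ref{l:closed} and \ref{l:plane}. Every orbit converges to a point of $C$ by Lemma~\ref{l:flow}, and $A=0$ there by Lemma~\ref{l:zeros}. Hence $A=0$.

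We turn to the complex case. Since $w$ is unique up to a constant, $\psi=q_{ww}$ is a well defined function on $M\setminus C$. It is locally a holomorphic function of $w$; an equivalent Cauchy-Riemann equation for the torsion appears in \cite{LSW}. The set of points near which $\psi$ vanishes identically is therefore open and closed in the connected manifold $M\setminus C$. By \eqref{e:normA} it suffices to show that this set is not empty. We note that $\psi$ tends to zero at $C$, by \eqref{e:normA} and Lemma~\ref{l:zeros}.

By Lemma~\ref{l:exist} there is an arc $c(t)$ of $C$, which we parametrize so that $\theta(\dot c)=1$. Near $c(0)$ choose a primitive $w$ of the closed form
\[
\alpha+i\beta=g(W,\cdot)-iu\,\theta
\]
and a unit horizontal field $e$. Let $c(t,r)$ be the image of $c(t)$ under the flow of $e$ at time $r$. For small $r>0$ this point is not in $C$. Along $r=0$ we have, by \eqref{e:W},
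\[
\partial_t(w\circ c)=-iu,\qquad \partial_r(w\circ c)=0,\qquad \partial_r^2(w\circ c)=g(\nabla_eW,e)=-u.
\]
Hence $w(c(t,r))=w(c(t))+r^2k(t,r)$, where $k$ is smooth and $k(t,0)=-u(c(t))/2$. The map
\[
\Psi(t,s)=w(c(t))+s\,k\big(t,\sqrt{|s|}\big)
\]
is $C^1$, and its partial derivatives at the origin are $-iu$ and $-u/2$. Since $u\neq0$ on $C$, it maps a small square diffeomorphically onto a plane domain.

Define a function on this domain whose value at $\Psi(t,s)$ is $\psi(c(t,\sqrt s))$ for $s>0$, and zero for $s\leq0$. It is continuous. It is holomorphic where $s>0$, because there $\Psi(t,s)=w(c(t,\sqrt s))$. Rad\'o's theorem states that a continuous function which is holomorphic off its zero set is holomorphic. Our function is thus holomorphic and vanishes on an open set, so it is zero. Since $\psi$ is locally a function of $w$, it vanishes near $c(0,r)$ for small $r>0$.
\end{proof}

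\subsection{Proof of Theorem~\ref{main1}}
Theorem~\ref{t:A high} and \eqref{e:AV} give $A=0$ and $\nabla p=-J\nabla\varphi$. In the complex case \eqref{e:Vc} now shows that $V=\nabla\varphi$. The skew-symmetric part of \eqref{e:V} and \eqref{e:ric1} then give $p=\xi\varphi$. So in both cases $\varphi$ is a non-zero solution of \eqref{e:real} to which Lemma~\ref{l:sphere} applies. \qed

\subsection{Proof of Corollary~\ref{c:kohn}}
Let $Bu$ be the trace-free part of $u_{\bar\alpha,\beta}$, and let $W$ be the $(1,0)$ part of $\nabla u$. We use the identity
\begin{equation}\label{e:bochner}
\frac{n+1}{n}\|\Box_bu\|^2=\|u_{\bar\alpha,\bar\beta}\|^2+\frac1{n-1}\|Bu\|^2+\int_MRic(W,\bar W)\vol
\end{equation}
from \cite[Section~2]{LSW}. It is obtained from pointwise formulas by integration by parts, so it holds for $u\in C_0^\infty(M)$. The last integral is at least $k_0\langle\Box_bu,u\rangle$.

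By Chernoff's theorem \cite{Che}, all powers of a symmetric first order operator with bounded symbol on a complete manifold are essentially self-adjoint. We apply it to $(u,\sigma)\mapsto(\bar\partial_b^*\sigma,\bar\partial_bu)$, where $\sigma$ is a $(0,1)$-form. It follows that $C_0^\infty(M)$ is a core for $\Box_b$. Hence $\frac{n+1}n\|\Box_bu\|^2\geq k_0\langle\Box_bu,u\rangle$ on the whole domain, and the spectral theorem gives the first claim.

Suppose $u\in L^2$ is an eigenfunction with eigenvalue $\lambda=\frac n{n+1}k_0$. After a homothety, $\lambda=2n$. The form $\bar\partial_bu$ is annihilated by $\Box_b-\lambda$, which is hypoelliptic on $(0,1)$-forms for $n\geq2$, see \cite{FS}. So $u=\lambda^{-1}\bar\partial_b^*\bar\partial_bu$ is smooth. Approximating $u$ in the graph norm and using \eqref{e:bochner}, we find $u_{\bar\alpha,\bar\beta}=0$ and $Bu=0$. This is \eqref{e:complex}, and Theorem~\ref{main1} applies. \qed

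\begin{rmrk}\label{r:hopf}
There are non-compact manifolds satisfying the hypotheses of Corollary~\ref{c:kohn}. On the Heisenberg group minus the origin, divide the flat contact form by $|t+i|z|^2|$. The result is dilation invariant and pseudo-Einstein, and its scalar curvature is a positive multiple of $v=|z|^2/|t+i|z|^2|$. The symmetric horizontal Hessian of $v$ is positive definite where $v=0$. Multiplying the contact form by $e^{-\varepsilon v}$, with $\varepsilon>0$ small, therefore makes $Ric(Z,\bar Z)$ positive everywhere. The structure covers one on $S^{2n}\times S^1$, so it is complete and the bound is uniform.
\end{rmrk}

\section{Vanishing of the torsion in dimension three}

In this section $M$ is complete, $n=1$, and $f\not\equiv0$ solves \eqref{e:real}. Recall that $V=\gr$ and $p=\xi f$. The failure of \eqref{e:AV} is measured by the field
\begin{equation}\label{e:N}
N=\nabla p+JV-2AV=\tfrac13\big((4-K)JV-4AV\big),
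\end{equation}
where we used \eqref{e:dp3}. In the notation of \cite{IV3} one has $P_f=2g(JN,\cdot)$, and $N=0$ is the formula for the mixed Hessian in \cite[Lemma~5.1]{IV3}. On $M\setminus C$ we put $e=V/|V|$ and write
\begin{equation}\label{e:ab}
N=-2aV+bJV,\qquad a=\tfrac23A(e,e),\qquad b=\tfrac13\big(4-K-4A(e,Je)\big).
\end{equation}
From \eqref{e:dab}, \eqref{e:xiV} and \eqref{e:dp3} we obtain
\begin{equation}\label{e:3d}
d\beta=-\theta\wedge g(JN,\cdot),\qquad \xi Q=-aQ,\qquad Vp=aQ,\qquad (JV)p=-mQ,
\end{equation}
where $m=\frac13\big(K-1-2A(e,Je)\big)$. In particular, \eqref{e:closed} holds on every open set on which $N=0$. The same formulas show that $\nabla_\xi V=0$ on $C$. Thus $\xi$ is tangent to $C$, and the components of $C$ are Reeb orbits.

\subsection{A first order system}

\begin{lemma}\label{l:system}
On $M\setminus C$ we have
\begin{equation}\label{e:system}
Va=(JV)b=4fa+2pb.
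\end{equation}
Consequently, for every $k$ the field $\mathcal{E}=2fa^2V-pb^2JV$ satisfies
\begin{equation}\label{e:energy}
\dv(Q^{-k}\mathcal{E})=Q^{-k}\Big[(2a^2+mb^2)Q+(4k+12)f^2a^2+(2k-6)p^2b^2\Big],\qquad \mathcal{E}Q\leq0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:dQ} and \eqref{e:3d}, $dQ+2f\,df+2p\beta=-aQ\,\theta$. We take the exterior derivative and evaluate it on $(\xi,V)$. Since $\beta(\xi)=-f$, $\beta(V)=0$ and $d\beta(\xi,V)=bQ$, the result is
\[
2faQ+2pbQ=V(aQ)=Q\,Va-2faQ.
\]
This is the equation for $a$. Next, $d(d\beta)=0$ shows that the exterior derivative of $g(JN,\cdot)$ vanishes on $H\times H$, which means $\dv N=0$. By \eqref{e:basic},
\[
0=\dv N=-2Va+4fa+(JV)b+2pb,
\]
and the equation for $b$ follows.

Using \eqref{e:system}, \eqref{e:3d} and $Vf=Q$ we compute
\begin{align*}
\dv(2fa^2V)&=2a^2Q+12f^2a^2+8fpab,\\
\dv(pb^2JV)&=-mb^2Q+6p^2b^2+8fpab.
\end{align*}
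The mixed terms cancel in the difference. Together with $\mathcal{E}Q=-(4f^2a^2+2p^2b^2)Q$, this gives \eqref{e:energy}.
\end{proof}

We shall use \eqref{e:energy} with $k=3$. The next lemma allows this singular weight.

\begin{lemma}\label{l:flat}
At every point of the closure of $C\cap\{fp\neq0\}$ the field $N$ vanishes to infinite order, and
\[
A=0,\qquad K=4,\qquad \xi p=-f.
\]
\end{lemma}

\begin{proof}
By continuity it suffices to work near a point of $C$ where $fp\neq0$. Choose a frame $e_1$, $e_2=Je_1$, let $\nabla e_1=\varpi\otimes e_2$, and write $V=z_1e_1+z_2e_2$. By Lemma~\ref{l:zeros} we can complete $z_1,z_2$ to coordinates $(z_1,z_2,t)$. Put $z_1+iz_2=re^{i\vartheta}$, so that $Q=r^2$. Equation \eqref{e:V} gives
\[
Vr=-fr,\qquad V\vartheta=-p-\varpi(V),\qquad (JV)r=pr,\qquad (JV)\vartheta=-f-\varpi(JV).
\]
Each of $\varpi(V)$, $\varpi(JV)$, $Vt$ and $(JV)t$ is $r$ times a smooth function of $(r,\vartheta,t)$, $r\geq0$. By \eqref{e:ab}, the functions $a$ and $b$ are also smooth in $(r,\vartheta,t)$ up to $r=0$.

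We show by induction on $k\geq0$ that $a=r^k\tilde a$ and $b=r^k\tilde b$ with $\tilde a,\tilde b$ smooth. Assume this for some $k$. Dividing \eqref{e:system} by $r^k$ and setting $r=0$, we find
\[
(-kf-p\,\partial_\vartheta)\tilde a=(kp-f\,\partial_\vartheta)\tilde b=4f\tilde a+2p\tilde b,
\]
where $f$ and $p$ now depend only on $t$. The coefficients $a_j,b_j$ of $e^{ij\vartheta}$ in $\tilde a,\tilde b$ at $r=0$ therefore satisfy
\[
\begin{pmatrix}(k+4)f+ijp&2p\\-4f&(k-2)p-ijf\end{pmatrix}\begin{pmatrix}a_j\\ b_j\end{pmatrix}=0.
\]
The real part of the determinant is $(k^2+2k+j^2)fp$. Hence $a_j=b_j=0$ unless $k=j=0$. If $k=j=0$, then $a_0=0$ because $A$ is trace-free, and the first row gives $b_0=0$. So $\tilde a$ and $\tilde b$ vanish at $r=0$, which completes the induction.

It follows that $N$ vanishes to infinite order along this part of $C$. The step $k=0$ and \eqref{e:ab} give $A=0$ and $K=4$ there. Differentiating \eqref{e:N} at such a point, we get $\nabla_X\nabla p=-J\nabla_XV=fJX-pX$. Thus $\xi p=-f$ by \eqref{e:ric1}.
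\end{proof}

\subsection{The nodal domains of $f$}

\begin{lemma}\label{l:nodal}
Let $\Omega$ be a connected component of $\{f\neq0\}$. Then either $p=0$ on $\Omega$, or $A=0$ and $N=0$ on $\Omega$.
\end{lemma}

\begin{proof}
We may assume $f>0$ on $\Omega$. Since $f$ does not decrease along $V$, the map $\Pi$ of Lemma~\ref{l:flow} is a continuous retraction of $\Omega$ onto $\Gamma=C\cap\Omega$. So $\Gamma$ is a connected piece of a Reeb orbit. If $p=0$ on $\Gamma$, then $f$ is constant on $\Gamma$, and $F=f^2\circ\Pi$ is constant on $\Omega$. By \eqref{e:F}, $p=0$ on $\Omega$. From now on we assume that $p\neq0$ somewhere on $\Gamma$.

First we show that $\overline\Omega$ is compact. Let $c:\R\to C$ be the Reeb orbit containing $\Gamma$. It is defined on $\R$ because $M$ is complete. Put $y=f\circ c$, so that $y'=p\circ c$, and let $O=\{yy'\neq0\}$. By Lemma~\ref{l:flat}, $y''=-y$ on $\overline O$. At a point of $\overline O\setminus O$ exactly one of $y,y'$ vanishes, by Lemma~\ref{l:zeros}. There $(yy')'=y'^2-y^2\neq0$, so a punctured neighborhood of the point lies in $O$. Hence $\overline O$ is open and non-empty, and $\overline O=\R$.

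The conclusions of Lemma~\ref{l:flat} thus hold along all of $c(\R)$. After a shift of the parameter, $y$ is a positive multiple of $\cos t$ and $\Gamma=c\big((-\frac\pi2,\frac\pi2)\big)$. Every point of $\Omega$ is within distance $\pi$ of $\Gamma$, so $\overline\Omega$ is compact.

By Lemma~\ref{l:zeros}, zero is a regular value of $f$. So $\overline\Omega$ is a manifold with smooth boundary contained in $\{f=0\}$. At a point of $C\cap\partial\Omega$ we have $p\neq0$, and the Reeb orbit through it enters $\Omega$. Therefore $C\cap\overline\Omega\subset c(\R)$.

Now let $I$ be the set of those $\varepsilon\geq0$ for which $N=0$ on $U_\varepsilon=\Omega\cap\{Q<\varepsilon\}$. It is a closed interval containing $0$. Let $\varepsilon\in I$. We claim that
\begin{equation}\label{e:claim}
A=0,\qquad K=4\qquad\text{on }\ \overline\Omega\cap\{Q\leq\varepsilon\}.
\end{equation}
On $C\cap\overline\Omega$ this is Lemma~\ref{l:flat}. On $U_\varepsilon$ condition \eqref{e:closed} holds, so $V|A|^2=0$ by Lemma~\ref{l:plane}. Since $VQ=-2fQ$, forward orbits starting in $U_\varepsilon$ stay there. They converge to points of $\Gamma$, where $A=0$. Thus $A=0$ on $U_\varepsilon$, and then $K=4$ by \eqref{e:N}. Finally, the forward orbit of a point of $\overline\Omega\cap\{0<Q\leq\varepsilon\}$ enters $U_\varepsilon$ at once, so \eqref{e:claim} follows by continuity.

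By \eqref{e:claim} and compactness, there is $\varepsilon'>\varepsilon$ such that $K-1-2|A|>0$ on $\overline\Omega\cap\{Q<\varepsilon'\}$. In particular $m>0$ on $U_{\varepsilon'}\setminus C$. Take a smooth non-increasing function $\chi$ which is positive on $[0,\varepsilon')$ and zero on $[\varepsilon',\infty)$. The field $\chi(Q)Q^{-3}\mathcal{E}$ extends smoothly across $C\cap\overline\Omega$, because $N$ vanishes to infinite order along $c(\R)$. It is tangent to $\partial\Omega$, because $\mathcal{E}f=2fa^2Q$. The divergence formula, \eqref{e:energy} and $\chi'(Q)\,\mathcal{E}Q\geq0$ give
\[
0=\int_\Omega\dv\big(\chi(Q)Q^{-3}\mathcal{E}\big)\vol\geq\int_\Omega\chi(Q)\,Q^{-2}\,(2a^2+mb^2)\vol.
\]
Hence $a=b=0$ on $U_{\varepsilon'}\setminus C$, that is, $\varepsilon'\in I$. We conclude that $I=[0,\infty)$. So $N=0$ on $\Omega$, and $A=0$ on $\Omega$ by \eqref{e:claim}.
\end{proof}

\begin{thrm}\label{t:A 3D}
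Let $M$ be complete of dimension three and let $f$ solve \eqref{e:real}. If $\xi f\not\equiv0$, then $A=0$ and $\nabla(\xi f)=-J\gr$.
\end{thrm}

\begin{proof}
On the closure of a component of the first kind in Lemma~\ref{l:nodal} we have $p=0$ and $\nabla p=0$. On the closure of one of the second kind we have $\nabla p=-JV$. No component is of both kinds, since $C$ has empty interior. At a common boundary point of components of different kinds we would have $f=p=0$ and $V=0$, contrary to Lemma~\ref{l:zeros}.

As zero is a regular value of $f$, the closures of the components form a locally finite cover of the connected manifold $M$. So all components are of the same kind. Since $p\not\equiv0$, it is the second.
\end{proof}

\section{The exceptional solutions in dimension three}

It remains to describe the solutions with $\xi f\equiv0$. For them $\nabla F=0$ by \eqref{e:F}, so $F$ is constant. We scale $f$ so that $F=1$. Then $Q=1-f^2$, and $C$ is the union of the sets $C_\pm=\{f=\pm1\}$. We put $\Sigma=\{f=0\}$.

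\begin{lemma}\label{l:normal}
Let $M$ be complete of dimension three and let $f$ be such a solution. Then $M\setminus C=(-1,1)\times\Sigma$, with $f=s$ the first coordinate, and
\begin{equation}\label{e:normal}
\theta=\theta_s,\qquad g=\frac{ds^2}{1-s^2}+\frac{1-s^2}4(\theta_s')^2.
\end{equation}
Here $\theta_s$ is a family of closed one-forms on $\Sigma$, and $\theta_s\wedge\theta_s'$ is an area form independent of $s$. Conversely, every such family defines a pseudohermitian structure on which $f=s$ solves \eqref{e:real} with $\xi f=0$. Furthermore, $\theta_s''=\lambda\theta_s$ for a function $\lambda$, and
\begin{equation}\label{e:lambda}
K=1-\tfrac12(1-s^2)\lambda,\qquad 2AV=(K-1)JV.
\end{equation}
\end{lemma}

\begin{proof}
On each non-constant orbit of $V$ we have $\dot f=1-f^2$, so $f$ runs through $(-1,1)$. This gives the product decomposition, with $\partial_s=V/Q$. As $\theta(\partial_s)=0$, the contact form is a family of one-forms $\theta_s$ on $\Sigma$. The Reeb field is tangent to the slices, so $d\theta$ vanishes on them. Thus each $\theta_s$ is closed and $d\theta=ds\wedge\theta_s'$. Contracting with $\partial_s$ gives $\theta_s'=2g(JV,\cdot)/Q$, which yields the formula for $g$. By \eqref{e:basic}, $\dv(V/Q)=0$. Hence $\theta_s\wedge\theta_s'$ does not depend on $s$.

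Conversely, the area form of the metric \eqref{e:normal} on $Ker\,\theta$ is $\frac12d\theta$, so \eqref{e:normal} defines a pseudohermitian structure. We have $\xi s=0$, and $V=\nabla s=(1-s^2)\partial_s$. The endomorphism $\nabla V$ of $H$ is symmetric by \eqref{e:ric1}. It satisfies $\nabla_VV=\frac12\nabla(1-s^2)=-sV$, and its trace is $\dv V=-2s$. So it is $-s$ times the identity.

Differentiating $\theta_s\wedge\theta_s'$ in $s$ gives $\theta_s''=\lambda\theta_s$. The second formula in \eqref{e:lambda} is \eqref{e:dp3}. By \eqref{e:xiV}, $[\xi,V]=\nabla_\xi V-AV=(1-K)JV$. Since $\theta_s'(\xi)=0$, we obtain $\lambda=\theta_s''(\xi)=\theta_s'([\xi,\partial_s])=2(1-K)/Q$.
\end{proof}

Approaching $C$ from all directions in \eqref{e:lambda}, we get $2A=(K-1)J$ on $C$. Since $A$ is symmetric, $K=1$ on $C$. This is the value $S=2$ mentioned in the Introduction.

\begin{lemma}\label{l:top}
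Under the assumptions of Lemma~\ref{l:normal}, either $\Sigma$ is a torus, $C_\pm$ are circles and $M$ is compact, or $M$ is diffeomorphic to $S^2\times\R$.
\end{lemma}

\begin{proof}
The function $r=\arccos f$ has Riemannian gradient of length one on $M\setminus C$. Its gradient lines are therefore geodesics, and $r$ is the distance from $C_+$. A geodesic leaving $C_+$ orthogonally minimizes this distance for a short time, so it is a gradient line until $r=\pi$. Hence the normal exponential map identifies $\{f\geq0\}$ with the disc bundle of radius $\pi/2$ in the trivial bundle $H|_{C_+}$. The same holds for $\{f\leq0\}$ and $C_-$.

The surface $\Sigma$ is connected because $M\setminus C$ is. So $C_\pm$ are both circles or both lines. In the latter case $M$ consists of two copies of $D^2\times\R$ glued along $S^1\times\R$. Every diffeomorphism of $S^1\times\R$ is isotopic to one of the maps $(x,t)\mapsto(\pm x,\pm t)$, so $M$ is diffeomorphic to $S^2\times\R$.
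\end{proof}

The collapsing of circles in the next lemma is the usual construction of contact toric three-manifolds, see \cite{Le}.

\begin{lemma}\label{l:toric}
For every admissible curve $\gamma$, formulas \eqref{e:model} define a smooth solution of \eqref{e:real} on $M_\gamma$. Every compact solution with $\xi f\equiv0$ and $F=1$ arises in this way.
\end{lemma}

\begin{proof}
For the first claim, by Lemma~\ref{l:normal} we only have to check smoothness at $s=\pm1$. Consider $s=1$. After a change of the integral basis, $k_+=(1,0)$. We use the coordinates $z=\sqrt{1-s^2}\,e^{ix_1}$ and $x_2$, in which $s$ is smooth. By \eqref{e:adm}, both $\gamma_1$ and $\frac14\gamma_1'^2-1$ are $|z|^2$ times a smooth function of $|z|^2$. Since $|z|^2dx_1$ is a smooth form, $\theta$ is smooth. It is a contact form because $\theta\wedge d\theta$ is a non-zero constant multiple of the smooth volume form $ds\wedge dx_1\wedge dx_2$. Also,
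\[
g=|dz|^2+\frac{(|z|\,d|z|)^2}{s^2}+\Big(\frac{\gamma_1'^2}4-1\Big)|z|^2dx_1^2+\frac{\gamma_1'\gamma_2'}2|z|^2dx_1dx_2+\frac{\gamma_2'^2}4|z|^2dx_2^2
\]
is smooth and equals $|dz|^2$ at $z=0$. So $g|_H$ and $J$ extend smoothly. The end $s=-1$ is treated in the same way.

Conversely, let $M$ be compact. For each $s$ the closed coframe $(\theta_s,\theta_s')$ identifies $\Sigma$ with a flat torus on which $\theta_s$ is linear. Since $\int_\Sigma\theta_s\wedge\theta_s'\neq0$, the line spanned by $[\theta_s]$ in $H^1(\Sigma,\R)$ turns strictly monotonically. It is therefore irrational for a dense set of $s$, and for these $s$ the leaves of $Ker\,\theta_s$ are dense. As $\theta_s''=\lambda\theta_s$ is closed, $\lambda$ is constant on the leaves. By continuity $\lambda$ depends on $s$ alone.

Solving $\theta_s''=\lambda(s)\theta_s$, we see that $\theta_s$ is a combination of $\theta_0$ and $\theta_0'$ with coefficients depending only on $s$. In linear coordinates on $\Sigma=\R^2/2\pi\mathbb{Z}^2$ the structure thus has the form \eqref{e:model} for $|s|<1$, with $\det(\gamma,\gamma')$ a non-zero constant.

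Since $C$ has codimension two, $M$ is the metric completion of $M\setminus C$. The translations of $\Sigma$ therefore extend to an effective isometric action of $T^2$ on $M$. By the Myers-Steenrod theorems the action is smooth. It has no fixed points, as $SO(3)$ has rank one, so the circle $C_+$ is an orbit. Its stabilizer is one dimensional and acts faithfully by rotations of the normal plane. Hence the stabilizer is the circle generated by a primitive vector $k_+$, and it rotates the normal plane with unit speed.

Near $C_+$, a smooth invariant function is a smooth even function of $r$, and so a smooth function of $s=\cos r$. Applying this to $\gamma_i=\theta(\partial_{x_i})$, we see that $\gamma$ is smooth up to $s=1$. The squared length of the Killing field generated by $k_+$ is
\[
\langle\gamma,k_+\rangle^2+\tfrac14\langle\gamma',k_+\rangle^2\sin^2r=r^2+o(r^2),
\]
which gives \eqref{e:adm} at $s=1$. The same argument applies at $s=-1$, so $\gamma$ is admissible. Finally, $M$ and $M_\gamma$ are completions of the same Riemannian manifold. They are smoothly isometric, and the isometry preserves $\theta$, $J$ and $f$ by density.
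\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
Part a) follows from Theorem~\ref{t:A 3D} and Lemma~\ref{l:sphere}. The classification in part b) is Lemma~\ref{l:toric}. By \eqref{e:lambda}, $A=0$ exactly when $\gamma''=0$. Since $\det(\gamma,\gamma')$ is a non-zero constant, this says that $\gamma$ is a segment.

To construct admissible curves, fix primitive vectors $k_\pm$ and a number $\delta>0$. Choose angles $\phi_-<\phi_+$ such that $(\cos\phi_\pm,\sin\phi_\pm)$ is orthogonal to $k_\pm$. Take any smooth positive function $\ell$ on $[\phi_-,\phi_+]$ with
\[
\ell(\phi_\pm)=\tfrac12\delta|k_\pm|,\qquad \int_{\phi_-}^{\phi_+}\ell^2\,d\phi=2\delta.
\]
Parametrize $\gamma=\ell(\phi)(\cos\phi,\sin\phi)$ by $s\in[-1,1]$ with $\delta\,ds=\ell^2d\phi$. Then $\det(\gamma,\gamma')=\delta$ and \eqref{e:adm} holds. The choices of $k_\pm$ give all unions of two solid tori, namely $S^3$, $S^2\times S^1$ and the lens spaces.

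Part c) follows from Lemma~\ref{l:top}. The universal covers of the solutions on $S^2\times S^1$ are complete non-compact examples. \qed

\subsection{Proof of Proposition~\ref{p:flex}}
Let $v$ be a smooth function on $[0,\frac\pi2]$ which equals $\sin r$ near both end points, with $v'>0$ and $v''+2v>0$ in the interior. On $(0,\frac\pi2)$ we define $y,\rho,\gamma_1,\gamma_2$ successively by
\[
y=\frac{v''+2v}{v'},\qquad \frac{\rho'}\rho=\frac{v'}v-y,\qquad \gamma_1=-\frac{y\rho}2,\qquad \gamma_1\gamma_2'-\gamma_2\gamma_1'=\rho,
\]
with $\rho=-\sin2r$ and $\gamma_2=\cos^2r$ near $r=0$. Then $\rho<0$ and $\gamma_1>0$ throughout. On $(0,\frac\pi2)\times\R^2$ put
\[
\theta=\gamma_1dx_1+\gamma_2dx_2,\qquad e_1=\partial_r,\qquad e_2=Je_1=\frac2\rho\big(\gamma_1\partial_{x_2}-\gamma_2\partial_{x_1}\big),\qquad u=-v'e^{-ix_2}.
\]
Since $d\theta(e_1,e_2)=2$, the frame $e_1,e_2$ is orthonormal. We have $\dv e_1=\rho'/\rho$ and $\dv e_2=0$. Hence $Z=e_1-ie_2$ satisfies $\nabla_{e_1}Z=0$ and $\nabla_{e_2}Z=i(\rho'/\rho)Z$. Also $e_2(e^{-ix_2})=iye^{-ix_2}$. The $(1,0)$ part of $\nabla u$ is therefore
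\[
W=\tfrac12(\bar Zu)Z=\tfrac12(yv'-v'')e^{-ix_2}Z=ve^{-ix_2}Z.
\]
It follows that $\nabla_{e_1}W=-uZ$ and $\nabla_{e_2}W=i(y+\rho'/\rho)W=-iuZ$. This is \eqref{e:W}, so $u$ solves \eqref{e:complex}.

Near $r=0$ we have $\theta=\sin^2r\,dx_1+\cos^2r\,dx_2$. This is the standard structure in the coordinates $z_1=e^{ix_1}\sin r$, $z_2=e^{ix_2}\cos r$, and $u=-\bar z_2$. Near $r=\frac\pi2$ the defining equations give $\gamma_1=c_1\sin^2r$ and $\gamma_2=\cos^2r+c_2\sin^2r$ for constants $c_1>0$ and $c_2$. So the same description holds there, with $x_1$ replaced by $c_1x_1+c_2x_2$.

Divide $\R^2$ by the lattice with basis $2\pi(1,0)$ and $2\pi(-c_2/c_1,1)$. Collapse the circles along the first basis vector at $r=0$, and those along the second at $r=\frac\pi2$. We obtain a smooth pseudohermitian structure on $S^3$ on which $u$ is well defined and smooth. For $v=\sin r$ it is the standard one.

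Suppose this structure is homothetic to the standard sphere. The factor is one, because $K=4$ near $r=0$. On the unit sphere the solutions of $\Box_bu=2u$ are the combinations of $\bar z_1$ and $\bar z_2$, see \cite{Fo}, and for these $Q+|u|^2$ is constant. Hence $v^2+v'^2=1$, and so $v=\sin r$. \qed

\end{document}
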